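\documentclass[11pt,reqno]{amsart}
\usepackage[text={165mm,245mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ot}{\otimes}
\renewcommand{\k}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bord}{\mathrm{Bord}^{\mathrm{nc}}}
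\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bX}{\mathbb X}

\title[Koszul duality of Calabi-Yau algebras at the chain level]
{Homotopy Batalin-Vilkovisky algebras, field theories and the Koszul duality of Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a smooth Calabi-Yau algebra and $A^!$ the derived endomorphism algebra of a finite module. We construct a morphism of framed $E_2$-algebras from the Hochschild cochains of $A$ to those of $A^!$, and determine when it is an equivalence. This proves a chain level form of Rouquier's conjecture, over any commutative ring and without a Koszul hypothesis. We also show that $A$ and $A^!$ together form a single Calabi-Yau object. Granting Lurie's non-compact cobordism hypothesis, it follows that their field theories are dual in all genera.
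\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\renewcommand{\thetheorem}{\Alph{theorem}}

Calabi-Yau algebras come in two kinds: the smooth ones, defined by Ginzburg \cite{Gi}, and the finite ones, which carry a non-degenerate trace. In both cases Hochschild cohomology is a Batalin-Vilkovisky algebra \cite{Gi,Tr}, and Koszul duality exchanges the two kinds. Chen, Yang and Zhou \cite[Theorem A]{CYZ} proved a conjecture of Rouquier: for a Koszul Calabi-Yau algebra $A$ over a field, there is an isomorphism of Batalin-Vilkovisky algebras
\begin{equation}\label{cyz}
\HH^\bullet(A)\simeq\HH^\bullet(A^!).
\end{equation}
We show that \eqref{cyz} comes from an equivalence of homotopy Batalin-Vilkovisky algebras, which exists for a much larger class of algebras. We first review what is known.

On cohomology, \eqref{cyz} was extended by Han, Liu and Wang \cite{HLW} to the Koszul duals of finite dimensional complete typical symmetric dg algebras. Liu \cite{Liu} proved a twisted version for Koszul Artin-Schelter regular algebras with semisimple Nakayama automorphism; we do not consider twists here. Herscovich \cite{He} compared the differential calculi. At the chain level, Keller \cite{Ke1,Ke2} compared the $B_\infty$-structures and Blumberg and Mandell \cite{BM} the $E_2$-structures; these do not contain the Batalin-Vilkovisky operator. The Calabi-Yau structures themselves are matched in \cite{BD,CG,HR}. Finally, Brav and Rozenblyum \cite{BR} showed that each side of \eqref{cyz} is the cohomology of an algebra over the framed little disks operad, that is, of a homotopy Batalin-Vilkovisky algebra. To our knowledge these two framed $E_2$-algebras have not been compared.

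Let $M$ be a right $A$-module which is \emph{finite}, meaning perfect over the ground ring. With all functors derived, put
$$A^!=\End_A(M),\qquad A^{!!}=\End_{A^!}(M)^{\op}.$$
We say that $A$ is \emph{complete} at $M$ if $A\to A^{!!}$ is an equivalence, and write $A^{!!}/A$ for the cofibre of this map. A Calabi-Yau structure on $A$ induces one on $A^!$ (Proposition \ref{dual}).

\begin{theorem}[Rouquier's conjecture at the chain level]\label{A}
Let $A$ be a smooth algebra with a Calabi-Yau structure, and let $M$ be any finite right $A$-module. There is a canonical morphism of framed $E_2$-algebras
$$\rho\colon\CH^\bullet(A)\longrightarrow\CH^\bullet(A^!)$$
between the Hochschild cochain complexes. It is an equivalence if and only if $\CH^\bullet(A;A^{!!}/A)=0$, and in particular whenever $A$ is complete at $M$.
\end{theorem}

Completeness is automatic in the following cases (Proposition \ref{cases}): connected graded algebras, Koszul or not; the algebras of \cite{HLW}; chains on the based loop space of a simply connected manifold; and Van den Bergh's complete Calabi-Yau algebras in non-positive degrees. For $N$-Koszul algebras and for exact complete algebras, the statement on cohomology was anticipated in \cite[\S7.4]{CYZ}. In \S\ref{sharp} we show that $\rho$ need not be an equivalence, and that it can be one for an algebra which is not complete.

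Framed little disks give the genus zero operations of a field theory. An expectation going back to Kontsevich, and put forward by Cohen and Ganatra \cite{CG}, is that Koszul dual Calabi-Yau algebras define dual field theories; see \cite[\S1.1]{HR} and also \cite{Ca}. Our second theorem concerns this stronger statement.

\begin{theorem}\label{B}
Let $A$ and $M$ be as in Theorem \ref{A}, and let $\cP$ be the symmetric monoidal $(\infty,2)$-category of pairings constructed in \S\ref{pairings}.
\begin{enumerate}
\item Let $B\to A^!$ be a morphism of algebras. The triple $(\LMod_A,\RMod_B,M)$, with the trace induced by the Calabi-Yau structure of $A$, is a Calabi-Yau object of $\cP$ if and only if $B\to A^!$ is an equivalence.
\item Assume the non-compact cobordism hypothesis (Theorem \ref{lurie}), and let $Z_A$, $Z_{A^!}$ be the field theories that it attaches to $A$ and $A^!$. Then the pairing of Hochschild chains extends to a symmetric monoidal pairing of field theories, and so to a natural transformation
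$$Z_A\longrightarrow (Z_{A^!})^*$$
on the $\infty$-category of surfaces of all genera with positive boundary. This is an equivalence if every $A^{\ot p}$ is complete at $M^{\ot p}$, as in all the cases listed above.
\end{enumerate}
\end{theorem}

Lurie's published proof of Theorem \ref{lurie} is a sketch; see \cite{BSZ} for progress on the details. We use it only in Theorem \ref{B}(2), where it is already needed to define the two theories. The framed $E_2$-structures in Theorem \ref{A} are those of \cite{BR}. We make no comparison with the combinatorial models of \cite{Co,KTV}.

The proofs have three steps.
\begin{enumerate}
\item[$-$] The module $M$ defines a pairing between $\LMod_A$ and $\RMod_{A^!}$. Its trace is a circle-equivariant pairing of Hochschild chains.
\item[$-$] The pairing of categories is balanced over the $E_2$-algebra $\CH^\bullet(A)$. Hence the pairing of chains is compatible with all the data from which \cite{BR} builds a framed $E_2$-algebra.
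\item[$-$] The two field theories run in opposite directions, so there is no ordinary morphism between them. We instead realize both as projections of one theory with values in $\cP$. The adjunction which this theory requires turns out to be equivalent to the identity $B\simeq\End_A(M)$.
\end{enumerate}

Section \ref{prelim} fixes definitions and states the results we quote. Section \ref{koszul} treats the Koszul dual and completeness, \S\ref{pairings} constructs $\cP$, and \S\ref{proofs} proves the two theorems. Section \ref{apps} gives examples and an application to cyclic homology.

Throughout, algebras are $E_1$-algebras in a stable presentably symmetric monoidal $\infty$-category $\cV$ with unit $\one$, and \emph{finite} means dualizable in $\cV$. The main examples are the derived category of a commutative ring $\k$ and its weight-graded version; the latter is the bigraded setting of \cite{CYZ}. All Hom objects lie in $\cV$, and $V^*=\Hom(V,\one)$.

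\setcounter{theorem}{0}
\renewcommand{\thetheorem}{\arabic{theorem}}

\section{Hochschild complexes and Calabi-Yau structures}\label{prelim}

\subsection{Module categories and traces}
Let $\cL$ be the symmetric monoidal $(\infty,2)$-category of presentable $\cV$-module categories and colimit preserving $\cV$-linear functors. Call a morphism of $\cL$ \emph{adjointable} if it has a right adjoint in $\cL$. We use the following standard facts \cite[\S\S4.6, 4.8]{HA}. The category $\LMod_A$ is dualizable with dual $\RMod_A$, and $\LMod_A\ot\LMod_{A'}=\LMod_{A\ot A'}$. Every morphism $\LMod_A\to\LMod_{A'}$ is tensoring with a bimodule, and it is adjointable exactly when this bimodule is dualizable over $A'$.

For an $A$-bimodule $K$ put
$$\CH_\bullet(A;K)=K\ot_{A^e}A,\qquad \CH^\bullet(A;K)=\Hom_{A^e}(A,K);$$
we omit $K$ when $K=A$. The coevaluation of $\LMod_A$ is $V\mapsto A\ot V$ and its evaluation is $\CH_\bullet(A;-)$. So its dimension $\ev\circ\coev$ is $\CH_\bullet(A)$. The canonical circle action on this dimension is that of the cyclic bar construction, which induces the Connes operator.

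\begin{theorem}[Hoyois-Scherotzke-Sibilla {\cite[\S2]{HSS}}]\label{hss}
Let $\cL^{\mathrm{dual}}$ be the $\infty$-category of dualizable objects and adjointable morphisms of $\cL$. Dimension is a symmetric monoidal functor $\dim\colon\cL^{\mathrm{dual}}\to\mathrm{Fun}(BS^1,\cV)$.
\end{theorem}

We shall also use how this functor is defined. A morphism of $\cL^{\mathrm{dual}}$ is a dualizable object of the oplax arrow category of $\cL$ \cite{JFS}, and its image under $\dim$ is the dimension of that object.

\subsection{Calabi-Yau structures}
Fix an invertible object $L\in\cV$, with trivial circle action. For $n$-Calabi-Yau algebras $L=\k[n]$, placed in a suitable weight in the graded case.

\begin{definition}\label{defCY}
(1) An algebra $A$ is \emph{smooth} if it is a dualizable $A^e$-module; we write $A^\vee$ for the dual. A \emph{Calabi-Yau structure} on a smooth $A$ is an equivariant map $\theta\colon L\to\CH_\bullet(A)$ such that the cap product
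$$\cap\,\theta\colon\CH^\bullet(A;K)\ot L\longrightarrow\CH_\bullet(A;K)$$
is an equivalence for every $K$. Equivalently, $\theta$ induces an equivalence $A^\vee\ot L\to A$.

(2) A \emph{Calabi-Yau structure} on a finite algebra $B$ is an equivariant map $\tau\colon\CH_\bullet(B^{\op})\to L^{-1}$ such that the induced bimodule map $B\ot L\to B^*$ is an equivalence.
\end{definition}

In both parts the induced map can be formed using either tensor factor of the Hochschild complex. The two resulting maps are transposes of each other, between dualizable objects, so the choice does not affect the condition. Passing from $B$ to $B^{\op}$ only reverses the circle action.

\subsection{Framed $E_2$-algebras}
The centre $Z(\cX)=\End(\id_\cX)$ of $\cX\in\cL$ is an $E_2$-algebra, and $Z(\LMod_A)=\CH^\bullet(A)$. The modules over an $E_2$-algebra $Z$ form a monoidal category $\cR_Z$, and $\cR_{Z(\cX)}$ acts on $\cX$.

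The multiplication, unit and action functors of $\cR_Z$ on any category of modules over an algebra send the free module to the free module. They are therefore adjointable. By Theorem \ref{hss}, $\CH_\bullet(Z)=\dim\cR_Z$ is an equivariant algebra, and the dimension of such a category is an equivariant module over it. This is natural in $Z$.

\begin{theorem}[Brav-Rozenblyum {\cite[\S2.2 and \S3]{BR}}]\label{br}\
\begin{enumerate}
\item For a morphism $F\colon\cX\to\cX'$ of $\cL$, the fibre product $Z(F)=Z(\cX)\times_{\End(F)}Z(\cX')$ is an $E_2$-algebra, and both projections are morphisms of $E_2$-algebras. The functor $F$ is linear for the resulting actions of $\cR_{Z(F)}$.
\item Framed $E_2$-algebras in $\cV$ are equivalent, as an $\infty$-category, to triples $(Z,N,m)$. Here $Z$ is an $E_2$-algebra, $N$ is an equivariant $\CH_\bullet(Z)$-module, and $m\colon\one\to N$ is an equivariant map such that $Z\to\CH_\bullet(Z)\xrightarrow{\cdot m}N$ is an equivalence. The underlying $E_2$-algebra is $Z$, and the circle action is transported from $N$.
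\end{enumerate}
\end{theorem}

Following \cite{BR}, the framed $E_2$-algebras attached to $(A,\theta)$ and $(B,\tau)$ are given by
\begin{equation}\label{triples}
\big(\CH^\bullet(A),\ \CH_\bullet(A)\ot L^{-1},\ \theta\big),\qquad
\big(\CH^\bullet(B),\ \CH_\bullet(B^{\op})^*\ot L^{-1},\ \tau\big).
\end{equation}
In the second triple, $\cR_{\CH^\bullet(B)}$ acts on the right on $\RMod_B=\Hom_\cL(\LMod_B,\cV)$, so the dual of $\dim\RMod_B=\CH_\bullet(B^{\op})$ is a left module. The maps $Z\to N$ are the cap products with $\theta$ and $\tau$, which are equivalences by Definition \ref{defCY}.

On cohomology the product is the cup product, and the Batalin-Vilkovisky operator is the Connes operator, or its transpose, carried over by Poincar\'e duality. Up to the sign fixed by orienting the circle, these are the structures of Ginzburg and Tradler.

\section{Koszul duality and completeness}\label{koszul}

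Let $A$ be smooth and $M$ a finite right $A$-module. Since $\Hom_A(M,-)=\CH^\bullet(A;M^*\ot-)$, the module $M$ is dualizable over $A$.

\subsection{The pairing of Hochschild chains}
Let $B\to A^!$ be a morphism of algebras. Then $M$ is a right module over $R=A\ot B^{\op}$. Put
$$\cX=\LMod_A,\qquad \cY=\RMod_B,\qquad P=M\ot_R-\colon\ \cX\ot\cY=\LMod_R\longrightarrow\cV .$$
As $M$ is finite, $P$ has the right adjoint $M^*\ot-$. Let $E=M^*\ot M=\Hom(M,M)$. The unit and counit of this adjunction are
$$\alpha\colon R\to E,\qquad \gamma\colon R\ot_{R^e}E=M\ot_RM^*\to\one .$$
Applying Theorem \ref{hss} to $P$ gives an equivariant pairing
\begin{equation}\label{pair}
\langle-,-\rangle\colon\ \CH_\bullet(A)\ot\CH_\bullet(B^{\op})=R\ot_{R^e}R\xrightarrow{1\ot\alpha}R\ot_{R^e}E\xrightarrow{\ \gamma\ }\one .
\end{equation}
Write $\kappa\colon\CH_\bullet(A)\to\CH_\bullet(B^{\op})^*$ for its adjoint.

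Given an equivariant $\theta\colon L\to\CH_\bullet(A)$, let $\tau=\langle\theta,-\rangle\colon\CH_\bullet(B^{\op})\to L^{-1}$. Put $N=\CH_\bullet(A;E)$, and consider the $B$-bimodule map
\begin{equation}\label{phi}
\phi\colon\ B\ot L\longrightarrow A^!\ot L=\CH^\bullet(A;E)\ot L\xrightarrow{\cap\theta}N .
\end{equation}
By \eqref{pair}, $\tau\ot L$ is the composite of $1\ot\phi$ with $\gamma\colon B\ot_{B^e}N\to\one$.

Forms of the next proposition appear in \cite{JM,Ca,CG,HR}, and for dg categories part (3) is \cite[Theorem 3.1]{BD}. We need it in $\cV$, with these particular maps.

\begin{proposition}\label{dual}
Let $B=A^!$.
\begin{enumerate}
\item $B$ is finite, and $\gamma$ induces an equivalence of bimodules $N\simeq B^*$.
\item The map $\kappa$ is identified with $\CH_\bullet(A;A)\to\CH_\bullet(A;A^{!!})$.
\item $\tau$ is a Calabi-Yau structure if and only if $\cap\,\theta$ is an equivalence for $K=E$. In particular it is one whenever $\theta$ is.
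\end{enumerate}
\end{proposition}

\begin{proof}
(1) The functor $N\ot-$ is the composite of $\coev_\cX$ and $E\ot_{A^e}-$. The first is adjointable because $A$ is smooth, and the second because $E$ is finite. So $N$ is finite.

Both $\alpha$ and $\gamma$ correspond by adjunction to $\id_M$. Hence the bimodule map $R\to E^*$ adjoint to $\gamma$ is $\alpha$ followed by the self-duality $E\simeq E^*$. It follows that the map
$$B\longrightarrow N^*=\Hom_{A^e}(A,E^*)\simeq\Hom_{A^e}(A,E)=\End_A(M)$$
adjoint to $\gamma$ is the structure map $B\to A^!$, here the identity. Dualizing gives (1).

(2) We have $A^{!!}=\Hom_{B^e}(B,E)$. By \eqref{pair}, $\kappa$ is the composite
$$A\ot_{A^e}A\longrightarrow A\ot_{A^e}\Hom_{B^e}(B,E)\longrightarrow\Hom_{B^e}(B,N)\longrightarrow\Hom_{B^e}(B,B^*).$$
The second arrow is an equivalence because $A$ is dualizable over $A^e$. The third is one by (1).

(3) The map $B\ot L\to B^*$ induced by $\tau$ is $\phi$ followed by the equivalence of (1).
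\end{proof}

\subsection{Complete algebras}
The following criterion is of a familiar type; compare \cite{DGI}. Let $\cK_M\subset\LMod_A$ be the smallest stable subcategory which is closed under limits and retracts and contains $M^*\ot V$ for all $V\in\cV$.

\begin{lemma}\label{complete}
A smooth algebra $A$ is complete at $M$ if and only if $A\in\cK_M$.
\end{lemma}

\begin{proof}
Let $B=A^!$. By the bar resolution, $A^{!!}=\Hom_B(M,M)$ is a limit of modules $M^*\ot\Hom(B^{\ot p},M)$. So it lies in $\cK_M$, which proves one direction.

For the other, let $F=M\ot_A-\colon\LMod_A\to\LMod_B$, with right adjoint $G=\Hom_B(M,-)$. As $M$ is dualizable over $A$, the functor $F$ also has the left adjoint $\Hom_A(M,A)\ot_B-$. This is fully faithful because $M\ot_A\Hom_A(M,A)=B$. Hence $G$ is fully faithful too.

The essential image of $G$ consists of the modules $K$ with $K\simeq GFK$. It is stable, closed under limits and retracts, and contains $M^*\ot V=G\Hom(B,V)$. So it contains $\cK_M$. Finally $GF(A)=A^{!!}$.
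\end{proof}

Let $S$ be a finite product of copies of $\k$, or any separable algebra if $\k$ is a field. We consider four kinds of algebras $A$ with a morphism $A\to S$, and take $M=S$.
\begin{enumerate}
\item[(a)] $A$ is a dg algebra graded by non-negative weights, with weight zero part $S$. Here $\cV$ consists of weight-graded complexes.
\item[(b)] $A$ is a dg algebra with $H^i(A)=0$ for $i>0$, and $H^0(A)\to S$ is surjective with nilpotent kernel.
\item[(c)] $\k$ is a field and $A=S\oplus A^{>0}$ is an augmented dg algebra in non-negative cohomological degrees.
\item[(d)] $\k$ is a field, and $A=S\oplus\mathfrak m$ is a pseudo-compact dg algebra in non-positive cohomological degrees. It is the limit of its quotients by the closures of the $\mathfrak m^i$, and it is perfect as a pseudo-compact bimodule.
\end{enumerate}
Cases (b) and (c) contain the cobar constructions studied in \cite{HLW}. Case (d) contains the exact complete Calabi-Yau algebras of \cite{VdB} in non-positive degrees.

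In case (d) we choose $\cV$ as follows. Let $\mathrm{PC}$ be the opposite of the $\infty$-category of complexes of dimension less than a large uncountable regular cardinal. These are the pseudo-compact complexes of bounded size. Put $\cV=\mathrm{Ind}(\mathrm{PC})$. The inclusion $\mathrm{PC}\to\cV$ is exact, symmetric monoidal and preserves countable limits.

With this choice $A$ is smooth in $\cV$, and its Hochschild complexes are the continuous ones. Indeed, the comparison maps are exact in the perfect bimodule being tensored or mapped out of, and they are equivalences for $A^e$. The map on chains is equivariant, since it compares two realizations of one cyclic object.

\begin{proposition}\label{cases}
Let $A$ be smooth and of one of the kinds \textup{(a)--(d)}. Then every $A^{\ot p}$ is complete at $S^{\ot p}$. Moreover, $\theta\mapsto\tau$ is an equivalence between the spaces of Calabi-Yau structures on $A$ and on $A^!$.
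\end{proposition}

\begin{proof}
We have $S^*\cong S$, and by separability every $S$-module $V$ is a retract of $S\ot V$. So every module restricted from $S$ lies in $\cK_S$.

In each case the left module $A$ is the limit of a tower whose layers are finite extensions of such modules. In (a) take the quotients by weight, in (b) the Postnikov tower, in (c) the quotients by degree, and in (d) the $\mathfrak m$-adic tower. The last limit is a homotopy limit because it is dual to an increasing union. So $A$ is complete by Lemma \ref{complete}. Each of the four classes is closed under opposites and tensor products, so $A^{\ot p}$ and $A^e$ are complete as well.

By Proposition \ref{dual}(2), $\kappa$ is an equivariant equivalence. It remains to see that $\theta$ is non-degenerate if $\tau$ is. Let $C$ be the cofibre of $A^\vee\ot L\to A$; it is dualizable over $A^e$. Proposition \ref{dual}(3) gives $\Hom_{A^e}(C,E)=0$, and hence $\Hom_{A^e}(C,E\ot V)=0$ for all $V$. Here $E\cong S^e$. Lemma \ref{complete} for $A^e$ now gives $\Hom_{A^e}(C,A^e)=0$, so $C=0$.
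\end{proof}

\section{The 2-category of pairings}\label{pairings}

We construct a 2-categorical version of the Chu construction. The first lemma is a case of the span construction; compare \cite[\S5.2.1]{HA} and \cite{HHLN}. We write $(-)^\simeq$ for the maximal subgroupoid.

\begin{lemma}\label{T}
To each right fibration $\cK\to\mathcal E\times\mathcal F$ one can attach an $\infty$-category $T(\cK)$, with a conservative functor to $\mathcal E^{\op}\times\mathcal F$, such that:
\begin{enumerate}
\item $T(\cK)^\simeq=\cK^\simeq$;
\item a morphism $x\to y$ is a diagram $x\leftarrow z\to y$ in $\cK$ whose left arrow lies over an identity of $\mathcal F$ and whose right arrow lies over an identity of $\mathcal E$;
\item $T$ is a limit preserving functor of the span $\mathcal E\leftarrow\cK\to\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_p\subset[p]^{\op}\times[p]$ be the poset of pairs $(i,j)$ with $j\le i$. Define $T(\cK)_p$ as the space of maps from the span $[p]^{\op}\leftarrow I_p\to[p]$ to the span $\mathcal E\leftarrow\cK\to\mathcal F$. Then (2) and (3) hold by construction.

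Over given functors $[p]^{\op}\to\mathcal E$ and $[p]\to\mathcal F$, the fibre of $T(\cK)_p$ is the limit over $I_p^{\op}$ of the presheaf classified by $\cK$. Let $J_p\subset I_p$ be the zigzag defined by $i-j\le1$. The elements of $J_p$ above any element of $I_p$ form a non-empty connected sub-zigzag, which is contractible. So the limit may be computed on $J_p=I_1\cup_{I_0}\dots\cup_{I_0}I_1$. This is the Segal condition.

Right fibrations are conservative and $I_p$ is weakly contractible. Therefore the part of $T(\cK)_\bullet$ lying over $\mathcal E^\simeq\times\mathcal F^\simeq$ is constant with value $\cK^\simeq$. Every equivalence lies in this part. This proves completeness, conservativity and (1).
\end{proof}

The oplax arrow category of $\cL$ is symmetric monoidal, as are its source and target functors \cite{JFS}. Take the fibre of the target functor over the unit $\cV$, and pull it back along $\ot\colon\cL\times\cL\to\cL$. We obtain a symmetric monoidal $(\infty,2)$-category $\cQ$ over $\cL\times\cL$.

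The objects of $\cQ$ are triples $(X,Y,P\colon X\ot Y\to\cV)$. A morphism to $(X',Y',P')$ is a triple
$$\big(f\colon X\to X',\quad g\colon Y\to Y',\quad \alpha\colon P'(f\ot g)\to P\big).$$
Composition is given by $(f',g',\beta)\circ(f,g,\alpha)=(f'f,\,g'g,\,\alpha\circ\beta(f\ot g))$. Each mapping category is the right fibration over $\cL(X,X')\times\cL(Y,Y')$ with fibres $\Map(P'(f\ot g),P)$.

Regard an $(\infty,2)$-category as a simplicial $\infty$-category $\cB_\bullet$ such that $\cB_0$ is a space, the Segal condition holds, and $\cB_\bullet^\simeq$ is complete. By the description of mapping categories, each $\cQ_m\to\cL_m\times\cL_m$ is a right fibration.

\begin{definition}
The $(\infty,2)$-category of \emph{pairings} is given by $\cP_m=T(\cQ_m)$.
\end{definition}

Since $T$ preserves limits, $\cP$ satisfies the Segal condition and is symmetric monoidal. Since $\cP_\bullet^\simeq=\cQ_\bullet^\simeq$, it is complete and has the same underlying symmetric monoidal $(\infty,1)$-category as $\cQ$.

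There is a symmetric monoidal functor $\cP\to\cL^{\co}\times\cL$, where $\co$ reverses 2-morphisms, and it detects invertible 2-morphisms. A 2-morphism $(f,g,\alpha)\to(f_1,g_1,\alpha_1)$ consists of components $a\colon f_1\to f$ and $b\colon g\to g_1$, together with a homotopy
\begin{equation}\label{twocell}
\alpha\circ P'(a\ot g)\simeq\alpha_1\circ P'(f_1\ot b).
\end{equation}

Write $\Omega\cB$ for the endomorphism category of the unit of $\cB$. Then $\Omega\cP$ is $T$ applied to the right fibration over $\cV\times\cV$ with fibres $\Map(V\ot W,\one)=\Map(V,W^*)$. By the end formula for natural transformations, a lift of a pair of functors $Z\colon\mathcal S\to\cV^{\op}$, $Z'\colon\mathcal S\to\cV$ to $\Omega\cP$ is a natural transformation $Z\to(Z')^*$ of functors $\mathcal S^{\op}\to\cV$. A \emph{symmetric monoidal pairing} between symmetric monoidal functors $Z$ and $Z'$ is a symmetric monoidal lift.

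The next lemma describes adjunctions in $\cP$. It is an analogue of Kelly's doctrinal adjunction \cite{Kel}.

\begin{lemma}\label{adj}
Let $u=(f,g,\alpha)\colon(X,Y,P)\to(X',Y',P')$ be a morphism of $\cP$, and let $v=(f',g',\beta)$ be a morphism in the opposite direction. Let $\epsilon\colon uv\to\id$ have components $a\colon\id\to ff'$ and $b\colon gg'\to\id$. Suppose that $a$ is the unit of an adjunction $f'\dashv f$ and $b$ is the counit of an adjunction $g\dashv g'$. Then $\epsilon$ is the counit of an adjunction $u\dashv v$ if and only if
$$\tilde\alpha=\alpha(f'\ot1)\circ P'(a\ot g)\colon\ P'(1\ot g)\longrightarrow P(f'\ot1)$$
is invertible.
\end{lemma}

\begin{proof}
We work in homotopy 2-categories. Let $a'\colon f'f\to\id$ and $b'\colon\id\to g'g$ be the remaining counit and unit. Put
$$\tilde\beta=\beta(1\ot g)\circ P(f'\ot b')\colon\ P(f'\ot1)\longrightarrow P'(1\ot g).$$
Condition \eqref{twocell} for $\epsilon$ reads $\beta\circ\tilde\alpha(1\ot g')=P'(1\ot b)$. With the interchange law it gives
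$$\tilde\beta\tilde\alpha=\beta(1\ot g)\circ\tilde\alpha(1\ot g'g)\circ P'(1\ot gb')=P'(1\ot bg)\circ P'(1\ot gb')=\id .$$
So $\tilde\alpha$ is invertible if and only if $\tilde\alpha\tilde\beta=\id$.

By \eqref{twocell}, a 2-morphism $\eta\colon\id\to vu$ with components $a',b'$ exists if and only if
$$P(a'\ot1)=\alpha\circ\tilde\beta(f\ot1).$$
The triangle identity $fa'\circ af=\id$ gives $\alpha=P(a'\ot1)\circ\tilde\alpha(f\ot1)$. The condition is therefore
$$P(a'\ot1)=P(a'\ot1)\circ(\tilde\alpha\tilde\beta)(f\ot1).$$
Because $f'\dashv f$, the map $\delta\mapsto P(a'\ot1)\circ\delta(f\ot1)$ is injective on endomorphisms of $P(f'\ot1)$. So such an $\eta$ exists if and only if $\tilde\alpha\tilde\beta=\id$.

If $\epsilon$ is a counit, the components of the corresponding unit are $a'$ and $b'$, by uniqueness of units. So $\eta$ exists.

Conversely, suppose that $\eta$ exists. The composites $\epsilon u\circ u\eta$ and $v\epsilon\circ\eta v$ project to identities, so they are invertible. For morphisms $x,y$ with a common source, $\epsilon$ gives a map $\Hom(x,vy)\to\Hom(ux,y)$, and $\eta$ gives a map back. The two round trips are composition with these invertible 2-morphisms. Hence the first map is bijective, and $\epsilon$ is a counit.
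\end{proof}

\section{Proof of the main theorems}\label{proofs}

\subsection{The framed $E_2$-morphism}

\begin{proof}[Proof of Theorem \ref{A}]
Let $B=A^!$, with the Calabi-Yau structure $\tau$ of Proposition \ref{dual}. Let $F=M\ot_A-\colon\cX\to\LMod_B$. Then
$$\End(F)=\End_R(M)=\CH^\bullet(B;\End_AM)=\CH^\bullet(A;A^{!!}).$$
Under these identifications, $\CH^\bullet(B)\to\End(F)$ is induced by $B\to\End_AM$, so it is an equivalence. The map $\CH^\bullet(A)\to\End(F)$ is induced by $A\to A^{!!}$.

By Theorem \ref{br}(1), the projection from $Z=Z(F)$ to $\CH^\bullet(A)$ is an equivalence of $E_2$-algebras. The other projection gives a morphism of $E_2$-algebras $\rho\colon\CH^\bullet(A)\to\CH^\bullet(B)$. Its cofibre is $\CH^\bullet(A;A^{!!}/A)$, which proves the last sentence of the theorem. Up to this point the construction is Keller's \cite{Ke1}. It remains to make $\rho$ framed.

Put $\cR=\cR_Z$. It acts on the left on $\cX$ and $\LMod_B$, and on the right on $\cY=\Hom_\cL(\LMod_B,\cV)$. The action on $\cY$ is restricted along $\rho$. Up to exchanging the factors, $P$ is the composite
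$$\cY\ot\cX\xrightarrow{1\ot F}\cY\ot\LMod_B\xrightarrow{\ev}\cV .$$
Since $F$ is $\cR$-linear and evaluation is $\cR$-balanced, $P$ factors through $\cY\ot_\cR\cX$. In other words, $P$ extends to an augmentation of the simplicial bar construction
$$\cY\ot\cR^{\ot\bullet}\ot\cX\longrightarrow\cV .$$

Every term of this augmented simplicial object is dualizable. Every arrow is built by composition and tensor product from $P$ and from the unit, multiplication and action functors of $\cR$. All of these are adjointable, so the diagram lies in $\cL^{\mathrm{dual}}$. Theorem \ref{hss} carries it to an augmented bar construction
$$\CH_\bullet(B^{\op})\ot\CH_\bullet(Z)^{\ot\bullet}\ot\CH_\bullet(A)\longrightarrow\one$$
in $\mathrm{Fun}(BS^1,\cV)$, whose augmentation is \eqref{pair}.

Taking the colimit and then the adjoint, we find that
$$\kappa\colon\CH_\bullet(A)\longrightarrow\rho^*\big(\CH_\bullet(B^{\op})^*\big)$$
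is a morphism of equivariant $\CH_\bullet(Z)$-modules. By definition $\kappa\circ\theta=\tau$ as equivariant maps. Thus $(\rho,\kappa\ot L^{-1})$ is a morphism between the triples \eqref{triples}. By Theorem \ref{br}(2), it is a morphism of framed $E_2$-algebras with underlying map $\rho$.
\end{proof}

\subsection{Calabi-Yau objects and field theories}

\begin{definition}
Let $\cB$ be a symmetric monoidal $(\infty,2)$-category and let $\Lambda\in\Omega\cB$ be invertible. A \emph{$\Lambda$-Calabi-Yau object} is a dualizable object $X$ with an equivariant map $\epsilon\colon\dim X\to\Lambda$ such that $\epsilon\ot\Lambda^{-1}$ is the counit of an adjunction $\ev\dashv\coev\ot\Lambda^{-1}$.
\end{definition}

For $\Lambda=\one$ this is \cite[Definition 4.2.6]{Lu}. Definition \ref{defCY}(1) says that $(\LMod_A,\theta)$ is an $L$-Calabi-Yau object of $\cL^{\co}$. Definition \ref{defCY}(2) says that $(\RMod_B,\tau)$ is an $L^{-1}$-Calabi-Yau object of $\cL$.

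Let $\Bord$ be the oriented two-dimensional bordism $(\infty,2)$-category in which every component of a surface must meet the incoming boundary.

\begin{theorem}[Non-compact cobordism hypothesis; Lurie {\cite[Theorem 4.2.11]{Lu}}]\label{lurie}
Evaluation at a point identifies symmetric monoidal functors $\Bord\to\cB$ with $\one$-Calabi-Yau objects of $\cB$.
\end{theorem}

To allow the degree shift $\Lambda$, we pass to a central extension of $\Bord$. Let $G=\Omega^\infty\mathbb S$ be the free grouplike $E_\infty$-space on one generator. The object $\Lambda$ defines a symmetric monoidal functor $BG\to\cB$. Let $\cB/G=\cB\ot_{BG}*$ be the pushout in symmetric monoidal $(\infty,2)$-categories. Its underlying object consists of the homotopy orbits of $BG$ on $\cB$, so it maps to $B^2G$ with fibre $\cB$.

In $\cB/G$ the object $\Lambda$ is canonically trivial. A $\Lambda$-Calabi-Yau object $X$ therefore becomes a $\one$-Calabi-Yau object, and Theorem \ref{lurie} gives a functor $\Bord\to\cB/G$. The image of $(X,\epsilon)$ in $B^2G$ does not depend on $\cB$, $\Lambda$ or $X$, because $\cB\to B^2G$ factors through the point. So the composite $\Bord\to B^2G$ is universal.

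Let $\mathcal S=\Omega(\Bord\times_{B^2G}*)$. This is the $\infty$-category of closed 1-manifolds and surfaces with positive boundary, extended by $G$ to record degree shifts. Taking fibres over $B^2G$ and applying $\Omega$, we obtain a symmetric monoidal functor
\begin{equation}\label{tft}
Z_X\colon\mathcal S\longrightarrow\Omega\cB .
\end{equation}
It sends an object lying over $p$ circles to $(\dim X)^{\ot p}$ tensored with a power of $\Lambda$, and it is natural in $(\cB,\Lambda,X,\epsilon)$. In particular we have the field theories $Z_A\colon\mathcal S\to\cV^{\op}$ and $Z_{A^!}\colon\mathcal S\to\cV$.

\begin{proof}[Proof of Theorem \ref{B}]
(1) Let $\bX=(\cX,\cY,P)$ be as in \S\ref{koszul}, and let $\bX^\vee=(\RMod_A,\LMod_B,-\ot_RM^*)$. The pairing of $\bX\ot\bX^\vee$ is the functor $-\ot_{R^e}E$ on $R$-bimodules. Define
$$\ev=(\ev_\cX,\ \ev_\cY,\ -\ot_{R^e}\alpha),\qquad \coev=(\coev_\cX,\ \coev_\cY,\ \gamma).$$
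In each of the two zigzag composites, the first two entries are identities. The third entry is a triangle composite for the adjunction $P\dashv M^*\ot-$, and so it is an identity too. Hence $\bX$ is dualizable.

The dimension of $\bX$, with its circle action, depends only on the underlying $(\infty,1)$-category. It can therefore be computed in $\cQ$. By the construction recalled after Theorem \ref{hss},
$$\dim\bX=\big(\CH_\bullet(A),\ \CH_\bullet(B^{\op}),\ \langle-,-\rangle\big).$$
Let $\Lambda=(L,L^{-1},L\ot L^{-1}\simeq\one)$, an invertible object of $\Omega\cP$. By the definition of $\tau$, there is a diagram in $\mathrm{Fun}(BS^1,\Omega\cQ)$
$$\dim\bX\xleftarrow{(\theta,\id)}\big(L,\ \CH_\bullet(B^{\op}),\ \langle\theta,-\rangle\big)\xrightarrow{(\id,\tau)}\Lambda .$$
By Lemma \ref{T}(2), this is an equivariant morphism $\epsilon\colon\dim\bX\to\Lambda$ in $\Omega\cP$. It is the trace meant in the statement.

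We apply Lemma \ref{adj} with $u=\ev$ and $v=\coev\ot\Lambda^{-1}$. The component $a$ is $\theta\ot L^{-1}$, which is a unit because $A$ is Calabi-Yau. The component $b$ is $\tau\ot L$. For a $B$-bimodule $H$, the map $\tilde\alpha$ is
$$H\ot_{B^e}B\xrightarrow{\ \theta\ }(A\ot H)\ot_{R^e}R\ot L^{-1}\xrightarrow{\ \alpha\ }(A\ot H)\ot_{R^e}E\ot L^{-1}=H\ot_{B^e}N\ot L^{-1}.$$
This is $H\ot_{B^e}\phi\ot L^{-1}$, with $\phi$ as in \eqref{phi}. Taking $H=B^e$, we see that $\tilde\alpha$ is invertible if and only if $\phi$ is. Since $\cap\,\theta$ is an equivalence, this holds if and only if $B\to A^!$ is an equivalence.

Suppose that $B\simeq A^!$. Then $b$ is a counit by Proposition \ref{dual}, and Lemma \ref{adj} shows that $(\bX,\epsilon)$ is a $\Lambda$-Calabi-Yau object. Conversely, suppose that $(\bX,\epsilon)$ is Calabi-Yau. Then so is its projection to $\cL$, so $b$ is a counit. Lemma \ref{adj} now shows that $\tilde\alpha$ is invertible.

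(2) Take $B=A^!$. By (1) and \eqref{tft} we have a symmetric monoidal functor $Z_\bX\colon\mathcal S\to\Omega\cP$. The two projections of $\cP$ carry $(\Lambda,\bX,\epsilon)$ to $(L,\cX,\theta)$ and $(L^{-1},\cY,\tau)$. By naturality, $Z_\bX$ lifts $(Z_A,Z_{A^!})$. It is therefore a symmetric monoidal pairing, and it defines a natural transformation $Z_A\to(Z_{A^!})^*$.

On an object lying over $p$ circles, this transformation is, up to a power of $L$, adjoint to the $p$-th tensor power of \eqref{pair}. Since $M$ is dualizable over $A$, we have $\End_{A^{\ot p}}(M^{\ot p})=B^{\ot p}$. So this component is the map $\kappa$ for the pair $(A^{\ot p},M^{\ot p})$. By Proposition \ref{dual}(2), it is an equivalence when $A^{\ot p}$ is complete. The last assertion follows from Proposition \ref{cases}.
\end{proof}

\section{Examples and an application to cyclic homology}\label{apps}

\subsection{Graded algebras and loop spaces}

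\begin{corollary}\label{graded}
Let $A$ be a connected graded $n$-Calabi-Yau algebra over a field, in the sense of Ginzburg, and let $A^!=\End_A(\k)$. Then $\CH^\bullet(A)\simeq\CH^\bullet(A^!)$ as weight-graded framed $E_2$-algebras. If $A$ is Koszul, this gives \eqref{cyz} on cohomology.
\end{corollary}

\begin{proof}
The Calabi-Yau isomorphism is a non-degenerate homogeneous class in $\HH_n(A)$. For $i>n$ we have $\HH_i(A)=\HH^{n-i}(A)=0$, so this class lifts uniquely to an equivariant $\theta$. Now apply Theorem \ref{A} and case (a) of Proposition \ref{cases}.

If $A$ is Koszul, then $\End_A(\k)$ is equivalent to the quadratic dual, whose part of weight $-w$ lies in degree $w$. A Hochschild chain $a_0[a_1|\cdots|a_p]$ of weight $-n$ has cohomological degree $n-p$. So $\tau$, with its equivariant structure, is determined by its restriction to $p=0$. That restriction is a non-degenerate trace on the top component of $A^!$, which is the form used in \cite{CYZ}.
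\end{proof}

\begin{example}
Let $X$ be a closed oriented simply connected $n$-manifold, and let $\k$ be any commutative ring. The algebra $A=C_\bullet(\Omega X;\k)$ is smooth and $n$-Calabi-Yau \cite{BD,BR}. It is of kind (b), and $A^!\simeq C^\bullet(X;\k)$. Theorem \ref{A} gives an equivalence of framed $E_2$-algebras
$$C_{\bullet+n}(LX;\k)\simeq\CH^\bullet(C^\bullet(X;\k)),$$
where the chains on the free loop space carry the string topology structure of \cite{BR}. An isomorphism of this kind on homology is the expectation recorded in \cite{Me}.
\end{example}

\subsection{The criterion in Theorem \ref{A}}\label{sharp}
Let $\k$ be a field, and let $A$ be a smooth Calabi-Yau algebra of kind (a) with $S=\k$. Write $|A|$ for $A$ with the weights forgotten.

\begin{proposition}\label{forget}
We have $|A|^{!!}=\prod_wA_w$. The morphism $\rho$ for $|A|$ is an equivalence if and only if each $\HH_i(A)$ is non-zero in only finitely many weights.
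\end{proposition}

\begin{proof}
Forgetting weights is symmetric monoidal and preserves colimits. As $\k$ is perfect over $A$, it also commutes with forming $A^!$.

The bar construction and the Hochschild chains of $|A^!|$ are the direct sums of their weight components. Their duals are therefore the products of the dual components. By the graded case, these products are $\prod_wA_w$ and $\prod_w\CH_\bullet(A)_w$. Thus $\kappa$ for $|A|$ is the inclusion of $\bigoplus_w\CH_\bullet(A)_w$ in the product. Since $(\rho,\kappa\ot L^{-1})$ is a morphism of triples, $\rho$ is an equivalence if and only if $\kappa$ is.
\end{proof}

For $A=\k[x]$ in degree zero, the map $\rho$ of $|A|$ induces $\k[x]\to\k[[x]]$ on $\HH^0$. So the criterion in Theorem \ref{A} cannot be dropped. The next example shows that it is strictly weaker than completeness.

\begin{example}
Let $q\in\k^\times$ not be a root of unity, and let
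$$A=\k\langle x_1,x_2,x_3\rangle/(x_ix_{i+1}-qx_{i+1}x_i\ :\ i\in\mathbb Z/3).$$
This quantum polynomial ring is $\mathbb Z^3$-graded and 3-Calabi-Yau. In multiweight $w$, its Hochschild homology is computed by the Koszul complex on the scalars $1-q^{w_{i+1}-w_{i+2}}$, for those $i$ with $w_i>0$ (see \cite{Wa}). Hence it vanishes unless $w$ is one of
$$(m,0,0),\qquad(0,m,0),\qquad(0,0,m),\qquad(m,m,m).$$

Now place $x_1,x_2,x_3$ in cohomological degrees $2,2,-2$. An even regrading is symmetric monoidal, so $A$ remains smooth and Calabi-Yau. The Hochschild classes in the multiweights above have cohomological degree $\pm2m-p$, with $0\le p\le3$. So each degree involves finitely many weights, and $\rho$ is an equivalence for $|A|$ by Proposition \ref{forget}. On the other hand, $|A|^{!!}$ contains $\sum_m(x_1x_3)^m$ in degree zero, so $|A|$ is not complete.
\end{example}

\subsection{Cyclic homology}
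For an $n$-Calabi-Yau dg algebra $A$ over $\k$, consider the maps $\pi\colon\mathrm{HC}^-_\bullet(A)\to\HH_\bullet(A)$ and $\beta\colon\HH_\bullet(A)\to\mathrm{HC}^-_{\bullet+1}(A)$ of the Connes sequence. They define a bracket $\{a,b\}=\pm\beta(\pi a\cdot\pi b)$, where the product is transported from $\HH^\bullet(A)$. The same formula defines a bracket on $\mathrm{HC}^\bullet(A^!)$. For Koszul algebras in characteristic zero the two are compared in \cite[\S8]{CYZ}.

\begin{corollary}
For every smooth Calabi-Yau dg algebra $A$ over $\k$ and every finite module $M$, the pairing \eqref{pair} induces a bracket preserving map
$$\mathrm{HC}^-_\bullet(A)\longrightarrow\mathrm{HC}^{-\bullet}(A^!).$$
It is an isomorphism whenever $\CH^\bullet(A;A^{!!}/A)=0$.
\end{corollary}

\begin{proof}
We have $(\CH_\bullet(A^{!\,\op})^*)^{hS^1}=(\CH_\bullet(A^{!\,\op})_{hS^1})^*$. So, up to the shift by $n$, the two sides are the cohomology groups of the homotopy fixed points of the circle on $\CH^\bullet(A)$ and $\CH^\bullet(A^!)$. The maps $\pi$ and $\beta$ are natural for equivariant maps. By Theorem \ref{A}, $\rho$ is equivariant and multiplicative, and it is an equivalence under the stated condition.
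\end{proof}

\end{document}
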